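\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\cset}{\mathcal{C}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\DkS}{\textnormal{\textsf{Densest $k$-Subgraph}}\xspace}
\newcommand{\BCSP}{\textnormal{\textsf{Bipartite 2-CSP}}\xspace}
\newcommand{\LDCSP}{\textnormal{\textsf{LD-2CSP}}\xspace}
\newcommand{\conj}{\textnormal{\textsf{Low-Degree CSP Conjecture}}\xspace}

\begin{document}

\title{A Simple Algorithm for Low-Degree 2-CSP's with Implications to Conditional Hardness of Densest $k$-Subgraph}
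\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chuzhoy, Dalirrooyfard, Grinberg and Tan conjectured that a certain gap problem for low-degree 2-CSP's is NP-hard. Their main theorem shows that this problem can be solved with the help of a $2^{(\log N)^{\eps}}$-approximation algorithm for Densest $k$-Subgraph. We give a short, self-contained proof of the theorem, by solving the gap problem with no such help. Given a $d$-to-$d$ instance of size $n$ and value at least $1/2$, our deterministic polynomial-time algorithm satisfies a $2^{-O(\sqrt{\log n\cdot\log(2d)})}$-fraction of the constraints. It guesses the label of one variable and propagates it for a few rounds, and its analysis rests on a single counting inequality.

It follows that the conjecture is false unless $\PP=\NP$.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

In this paper we revisit the main theorem of Chuzhoy, Dalirrooyfard, Grinberg and Tan \cite{CDGT}, which derives hardness of approximation for \DkS from their \conj. We give a much shorter proof that establishes a stronger statement: the problem conjectured to be hard has a polynomial-time algorithm. We first recall the problem, the conjecture and the relevant earlier algorithms, and then outline the proof.

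\paragraph{Densest $k$-Subgraph.}
An instance of \DkS is an $N$-vertex graph together with an integer $k$, and one seeks $k$ vertices that span as many edges as possible. Bhaskara et al.\ \cite{BCCFV} gave an $O(N^{1/4+\eps})$-approximation for every fixed $\eps>0$. Khot \cite{Khot06} ruled out an approximation scheme, and Manurangsi \cite{Man17} ruled out almost polynomial factors, both under assumptions stronger than $\PP\neq\NP$. NP-hardness for some constant factor was announced only recently; see \cite{Ras26} and the references there. The theorem of \cite{CDGT} gives hardness to within factor $2^{(\log N)^{\eps}}$, assuming $\PP\ne\NP$ and the conjecture that we describe next.

\paragraph{The Low-Degree CSP Conjecture.}
An instance of \BCSP has two disjoint sets $X,Y$ of variables, a set $[A]=\{1,\ldots,A\}$ of \emph{labels}, and a non-empty collection $\cset$ of constraints. A constraint $C(x,y)$, with $x\in X$ and $y\in Y$, lists the pairs of labels for $x$ and $y$ that satisfy it. The \emph{size} of the instance is $n=|\cset|\cdot A^2+|X|+|Y|$. Its \emph{value} is the maximum, over all assignments of labels to the variables, of the fraction of satisfied constraints. The instance is \emph{$d$-to-$d$} if, in every constraint, each label of either variable occurs in at most $d$ satisfying pairs.

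For a constant $0<\eps\le 1/2$, let
\[
d(n)=2^{(\log n)^{\eps}}\qquad\text{and}\qquad s(n)=2^{-64(\log n)^{1/2+\eps}}.
\]
An algorithm for the $(d(n),s(n))$-\LDCSP problem receives a $d(n)$-to-$d(n)$ instance of size $n$. It must answer ``YES'' if the value is at least $1/2$, and ``NO'' if the value is at most $s(n)$.

\begin{conjecture}[\conj\ \cite{CDGT}]\label{conj}
For some constant $0<\eps\le 1/2$, the $(d(n),s(n))$-\LDCSP problem is NP-hard.
\end{conjecture}

The conjecture is modeled on Khot's Unique Games and $d$-to-$1$ conjectures \cite{Khot02}. The $2$-to-$2$ case with imperfect completeness is a theorem \cite{KMS}, and recent preprints give proofs of the $4$-to-$1$ conjecture \cite{FMW} and of the $2$-to-$1$ and Unique Games conjectures \cite{OAIa,OAIb}. These statements concern constant soundness, so our algorithm does not conflict with them.

\paragraph{Algorithms for $d$-to-$d$ Instances.}
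The closest earlier work is Trevisan's algorithm for satisfiable $2$-to-$1$ games \cite{Tre08}. The approach is to cut the constraint graph into pieces of small radius, guess the label at the center of each piece, and propagate it outwards. For \emph{satisfiable} $d$-to-$d$ instances, it satisfies a $2^{-O(\sqrt{\log n\cdot\log(2d)})}$-fraction of the constraints. We borrow from it both the idea of propagating a guessed label and the trade-off between radius and growth that produces this bound. The algorithms of Arora, Barak and Steurer \cite{ABS} and of Steurer \cite{Ste10} handle unique and $d$-to-$1$ games with imperfect completeness, but take subexponential time.

\subsection{An Overview of our Results and Techniques}

\paragraph{Conditional Hardness of \DkS.}
We obtain the bound $2^{-O(\sqrt{\log n\cdot\log(2d)})}$ in polynomial time for all instances of value at least $1/2$. For $d=d(n)$ our guarantee exceeds $s(n)$, so the algorithm solves $(d(n),s(n))$-\LDCSP. This gives the main theorem of \cite{CDGT} in both of its forms (Theorems 3.1 and 3.2 there), with the same parameters.

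It also shows that Conjecture~\ref{conj} implies $\PP=\NP$. The hardness results that \cite{CDGT} derive from the conjecture therefore hold because their hypotheses are inconsistent, and they give no evidence that \DkS is hard. The unconditional reductions among the four graph problems of \cite{CDGT} are a separate contribution, which is unaffected and which we do not reprove.

The only earlier proof of the theorem that we know is the original one. It reduces a bipartite variant of \DkS to \DkS, regularizes both the constraint graph and the dense subgraph found, and then decomposes the constraint graph recursively, with a multi-level charging scheme for the lost edges. Our proof needs none of these steps and uses no outside results.

\paragraph{The Algorithm.}
It suffices to find a partial assignment that satisfies a noticeable fraction of the constraints it touches, since we can then fix it and continue with the other variables. To find one, we place unit mass on a guessed label of one variable. In every round the mass spreads to compatible labels of neighboring variables and is scaled up by a large factor $16\beta$. A variable that would receive more than one unit of mass instead commits to its most popular label.

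When half of the constraints may be violated, the growth of a ball says little about the labels in it. So we track only the \emph{correct} mass, which sits on the labels of a fixed good assignment. In every round, either the correct mass grows by a factor of about $\beta$, or much of it arrives at variables that commit. The most popular label is at least as popular as the correct one, so in the second case many constraints are satisfied. The first case cannot persist for $t$ rounds if $\beta^t\ge n$. Until it fails, the total mass exceeds the correct mass by a factor of at most $(16d)^t$. We balance the two losses by taking $\beta=(16d)^t$.

To our knowledge, this propagation rule and its analysis (Claim~\ref{claim:main}) are new. The other ingredients are known. Truncated random walks from a single vertex were used for local clustering by Spielman and Teng \cite{ST}. Assembling a solution from partial assignments is common in algorithms for unique games; see e.g.\ \cite{BBKSS}. We also use the method of conditional expectations, and the folklore fact that a minimal dense subgraph has large degrees.

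\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation and a rounding lemma. Section~\ref{sec:main} states and proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Notation}

We write $\log$ for $\log_2$. Fix a $d$-to-$d$ instance of \BCSP of size $n$, and denote $V=X\cup Y$ and $m=|\cset|$, so that $1\le m<n$. For $v\in V$, let $\deg(v)$ be the number of constraints containing $v$. Degrees always refer to the whole instance, and we discard variables of degree $0$. The degrees sum to $m$ on each of the two \emph{sides} $X$ and $Y$.

As in \cite{CDGT}, we use the \emph{assignment graph} $G$, also known as the label-extended graph. Its vertex set is $V\times[A]$. Every constraint $C(x,y)$ contributes its own edge between $(x,a)$ and $(y,b)$ for each pair $(a,b)$ that satisfies it. We use the $d$-to-$d$ property only through the bound
\begin{equation}\label{eq:degree}
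\deg_G(v,a)\le d\cdot\deg(v)\qquad\text{for all }(v,a)\in V\times[A].
\end{equation}

\subsection{Fractional Assignments}

A \emph{fractional assignment} is a non-negative rational-valued function $z$ on $V\times[A]$ with $\sum_a z(v,a)\le 1$ for every $v\in V$. Its \emph{domain} is the set of variables $v$ for which this sum is positive. We define
\[
\vol(z)=\sum_{v\in V}\sum_{a\in[A]}\deg(v)\,z(v,a)
\qquad\text{and}\qquad
\sat(z)=\sum_{pq\in E(G)}z(p)\,z(q).
\]
A \emph{partial assignment} is a map $f:K\to[A]$ with $K\subseteq V$. We identify it with the fractional assignment that equals $1$ on the pairs $(v,f(v))$ and $0$ elsewhere. Then $\vol(f)=\sum_{v\in K}\deg(v)$, and $\sat(f)$ counts the constraints that have both variables in $K$ and are satisfied by $f$.

\begin{definition}[Profitable Assignment]
For $\gamma>0$, a fractional or partial assignment $z$ is \emph{$\gamma$-profitable} if $\sat(z)>\gamma\cdot\vol(z)$.
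\end{definition}

Since the inequality is strict, a profitable assignment has a non-empty domain.

\subsection{Auxiliary Lemma}

\begin{lemma}\label{lem:round}
Given a rational $\gamma>0$ and a $\gamma$-profitable fractional assignment $z$, one can compute, in deterministic polynomial time, a $\gamma$-profitable partial assignment whose domain is contained in that of $z$.
\end{lemma}

\begin{proof}
Process the variables $v$ in the domain of $z$ one at a time. No edge of $G$ joins two labels of $v$, so $\sat(z)-\gamma\vol(z)$ is an affine function of the vector $z(v,\cdot)$ when all other entries are fixed. This vector is a convex combination of the zero vector and the $A$ unit vectors. Replacing it with the best of these $A+1$ vectors does not decrease $\sat(z)-\gamma\vol(z)$.
\end{proof}

\section{Conditional Hardness of Densest $k$-Subgraph}\label{sec:main}

\subsection{Statements of the Theorems}

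The main theorem of \cite{CDGT} and its more general form are as follows.

\begin{theorem}[Theorem 3.1 in \cite{CDGT}]\label{thm:hard}
If Conjecture~\ref{conj} is true and $\PP\ne\NP$, then there is a constant $0<\eps\le1/2$ such that \DkS on $N$-vertex graphs has no polynomial-time $2^{(\log N)^{\eps}}$-approximation algorithm.
\end{theorem}

\begin{theorem}[Theorem 3.2 in \cite{CDGT}]\label{thm:reduction}
Fix $0<\eps\le 1/2$. If \DkS on $N$-vertex graphs has a $2^{(\log N)^{\eps}}$-approximation algorithm with running time $T(N)$, then $(d(n),s(n))$-\LDCSP can be solved without error in time $O(\poly(n)\cdot T(\poly(n)))$.
\end{theorem}

We prove a stronger statement.

\begin{theorem}\label{thm:inP}
For every $0<\eps\le 1/2$, the $(d(n),s(n))$-\LDCSP problem has a deterministic polynomial-time algorithm.
\end{theorem}

Theorem~\ref{thm:inP} gives the conclusion of Theorem~\ref{thm:reduction} without its hypothesis. It also shows that Conjecture~\ref{conj} implies $\PP=\NP$, which proves Theorem~\ref{thm:hard}. We derive it from the following approximation algorithm.

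\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that receives an integer $1\le d\le n$ and a $d$-to-$d$ instance of \BCSP of size $n$ with $m$ constraints, and computes an assignment to its variables. If the instance has value at least $1/2$, then the assignment satisfies at least $m/(128\beta^2)$ constraints, where
\[
t=\left\lceil\sqrt{\frac{\log n}{\log(16d)}}\,\right\rceil
\qquad\text{and}\qquad
\beta=(16d)^t=2^{O\left(\sqrt{\log n\cdot\log(2d)}\right)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:inP}]
Let $d$ be the smallest positive integer for which the input is $d$-to-$d$, so $d\le\min\{n,d(n)\}$. Run the algorithm of Theorem~\ref{thm:alg}, and answer ``YES'' if and only if its assignment satisfies at least $m/(128\beta^2)$ constraints. The answer is correct when the value is at least $1/2$. Since $\log n\ge 1$, we have $t\le 2\sqrt{\log n}$ and $\log(16d)\le 5(\log n)^{\eps}$. Hence
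\[
\log(128\beta^2)=7+2t\log(16d)\le 27(\log n)^{1/2+\eps}.
\]
So $1/(128\beta^2)>s(n)$, and the answer is also correct when the value is at most $s(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

Note that $t$ is the smallest positive integer with $(16d)^{t^2}\ge n$, so $\beta^t\ge n>m$. We set
\[
\gamma=\frac{1}{32\beta^2}.
\]
The algorithm repeatedly applies the next lemma, whose proof appears in Section~\ref{subsec:local}.

\begin{lemma}\label{lem:local}
There is a deterministic polynomial-time algorithm that, given a set $W\subseteq V$, either fails or returns a $\gamma$-profitable partial assignment with domain in $W$. It does not fail if some partial assignment with domain in $W$ is $(1/8)$-profitable.
\end{lemma}

Start with the empty partial assignment $\sigma$. Apply Lemma~\ref{lem:local} to the set $W$ of unassigned variables, add the returned assignment to $\sigma$, and repeat until the algorithm of the lemma fails. Every successful iteration assigns a new variable, so there are at most $|V|$ of them. Under unions of partial assignments with disjoint domains, $\vol$ is additive and $\sat$ is superadditive. Hence $\sat(\sigma)\ge\gamma\vol(\sigma)$ holds throughout.

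Suppose that the instance has value at least $1/2$. As long as $\vol(\sigma)<m/4$, fewer than $m/4$ constraints contain an assigned variable. The restriction $g$ of an optimal assignment to $W$ then has $\sat(g)>m/4$ and $\vol(g)\le 2m$. So $g$ is $(1/8)$-profitable, and the next iteration does not fail. At termination we thus have $\vol(\sigma)\ge m/4$, and
\[
\sat(\sigma)\ge\frac{\gamma m}{4}=\frac{m}{128\beta^2}.
\]
We output an arbitrary extension of $\sigma$ to all variables. \qed

\subsection{Proof of Lemma~\ref{lem:local}}\label{subsec:local}

We first describe the algorithm, then analyze a single round, and finally combine the rounds.

\subsubsection{Step 1: Propagating a Label}

For every \emph{seed} $(v_0,a_0)\in W\times[A]$, we compute fractional assignments $z_0,\ldots,z_t$ with domains in $W$. The assignment $z_0$ equals $1$ on the seed and $0$ elsewhere. Given $z_i$, define, for $u\in W$ and $a\in[A]$,
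\[
w_i(u,a)=\sum_{q\sim(u,a)}z_i(q)
\qquad\text{and}\qquad
w_i(u)=\sum_{a\in[A]}w_i(u,a).
\]
The first sum has one term for each edge of $G$ at $(u,a)$, with $q$ being its other endpoint. We call $u\in W$ \emph{light} in round $i$ if $16\beta\, w_i(u)\le\deg(u)$, and \emph{heavy} otherwise.
\begin{itemize}
\item If $u$ is light, set $z_{i+1}(u,a)=16\beta\, w_i(u,a)/\deg(u)$ for every label $a$.
\item If $u$ is heavy, set $z_{i+1}(u,a)=1$ for one label $a$ that maximizes $w_i(u,a)$, and set it to $0$ for all other labels.
\end{itemize}
In both cases,
\begin{equation}\label{eq:cap}
\deg(u)\sum_a z_{i+1}(u,a)=\min\{\deg(u),\,16\beta\, w_i(u)\},
\end{equation}
so $z_{i+1}$ is a fractional assignment. Every constraint joins $X$ to $Y$, so the domains of $z_0,z_1,\ldots$ lie alternately in the two sides. Therefore $z_i+z_{i+1}$ is also a fractional assignment, and
\begin{equation}\label{eq:sat}
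\sat(z_i+z_{i+1})=\sum_{u\in W}\sum_{a\in[A]}w_i(u,a)\,z_{i+1}(u,a).
\end{equation}

If $z_i+z_{i+1}$ is $\gamma$-profitable for some seed and some $0\le i<t$, we round it using Lemma~\ref{lem:round} and return the result. Otherwise the algorithm fails. The entries of $z_i$ lie in $[0,1]$ and are integer multiples of $D^{-i}$, where $D=\prod_v\deg(v)\le 2^{2m}$. The computation can thus be done exactly in polynomial time.

\begin{observation}\label{obs:vol}
For all $0\le i\le t$, $\vol(z_i)\le(16d\beta)^i\deg(v_0)$.
\end{observation}

\begin{proof}
We have $\vol(z_0)=\deg(v_0)$. By \eqref{eq:cap} and \eqref{eq:degree},
\[
\vol(z_{i+1})\le 16\beta\sum_{u\in W}w_i(u)\le 16\beta\sum_{q\in V(G)}\deg_G(q)\,z_i(q)\le 16d\beta\cdot\vol(z_i).\qedhere
\]
\end{proof}

\subsubsection{Step 2: Tracking the Correct Mass}

Assume from now on that there is a $(1/8)$-profitable partial assignment $f:K\to[A]$ with $K\subseteq W$, and choose one that minimizes $|K|$. Then $K\neq\emptyset$, and
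\begin{equation}\label{eq:core}
\text{every $v\in K$ lies in at least $\deg(v)/8$ constraints satisfied by $f$.}
\end{equation}
Indeed, removing from $K$ a variable that violates \eqref{eq:core} would increase $\sat(f)-\vol(f)/8$, contradicting the minimality of $K$.

Fix any $v_0\in K$, and consider the assignments $z_0,\ldots,z_t$ computed from the seed $(v_0,f(v_0))$. The \emph{correct mass} of $z_i$ is
\[
\mu_i=\sum_{v\in K}\deg(v)\,z_i(v,f(v)).
\]

\begin{claim}\label{claim:main}
For all $0\le i<t$,
\[
\frac{\mu_i}{8}\;\le\;\sum_{u\in K}w_i(u,f(u))\;\le\;\frac{\mu_{i+1}}{16\beta}+\sat(z_i+z_{i+1}).
\]
\end{claim}

\begin{proof}
Each constraint on variables $u,v\in K$ that is satisfied by $f$ gives an edge of $G$ between $(u,f(u))$ and $(v,f(v))$. This edge contributes $z_i(v,f(v))$ to $w_i(u,f(u))$. By \eqref{eq:core}, for each $v\in K$, the middle sum thus contains the term $z_i(v,f(v))$ at least $\deg(v)/8$ times. This proves the first inequality.

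For the second, if $u\in K$ is light, then $w_i(u,f(u))=\deg(u)\,z_{i+1}(u,f(u))/(16\beta)$. So the light variables contribute at most $\mu_{i+1}/(16\beta)$ in total. If $u\in K$ is heavy, then
\[
w_i(u,f(u))\le\max_a w_i(u,a)=\sum_a w_i(u,a)\,z_{i+1}(u,a).
\]
By \eqref{eq:sat}, the heavy variables contribute at most $\sat(z_i+z_{i+1})$ in total.
\end{proof}

\subsubsection{Step 3: Finding a Profitable Round}

Suppose that the algorithm fails, and let $0\le i<t$. Then $z_i+z_{i+1}$ is not $\gamma$-profitable. Using Observation~\ref{obs:vol}, the bound $(16d)^{i+1}\le(16d)^t=\beta$, and $\gamma=1/(32\beta^2)$, we get
\[
\sat(z_i+z_{i+1})\le\gamma\big(\vol(z_i)+\vol(z_{i+1})\big)\le 2\gamma\,(16d\beta)^{i+1}\deg(v_0)\le\frac{\beta^i\deg(v_0)}{16}.
\]
Substituting this into Claim~\ref{claim:main} and multiplying by $16\beta$ gives
\[
\mu_{i+1}\ge 2\beta\mu_i-\beta^{i+1}\deg(v_0).
\]
Since $\mu_0=\deg(v_0)$, induction yields $\mu_i\ge\beta^i\deg(v_0)$ for all $0\le i\le t$. In particular, $\mu_t\ge\beta^t>m$. But the domain of $z_t$ lies in one side, so $\mu_t\le\vol(z_t)\le m$, a contradiction.

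This proves Lemma~\ref{lem:local}, and with it Theorems~\ref{thm:hard}--\ref{thm:alg}. \qed

\end{document}
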